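\documentclass[a4paper]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.54cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem_A}{Theorem~A}
\newtheorem*{theorem_B}{Theorem~B}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vol}{vol}
\newcommand{\dS}{d^{\Sigma}}
\newcommand{\cS}{\delta^{\Sigma}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ip}[2]{\langle #1,#2\rangle_{L^2}}
\newcommand{\Nm}[1]{\|#1\|_{L^2}^2}

\title{A short proof of the Gauss formula and the existence theorem\\ for the $G_2$-Poisson equation near a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Buttsworth, Hudecek and Pulemotov obtained an integral Gauss formula for the $G_2$-Laplacian and used it to characterise the solvability of the Cauchy problem for the associated Poisson equation on cohomogeneity one manifolds with compact simple symmetry group. We give short proofs of both results. The Poisson equation becomes a regular ordinary differential equation for a curve of invariant $SU(3)$-structures and a change of parameter. All orbit types are treated at once, and no basis of invariant forms is needed.
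\end{abstract}

\tableofcontents

\section{Introduction and the main results}\label{sec_intro}

A $G_2$-structure $\phi$ on a 7-dimensional manifold $M$ determines a Riemannian metric, and with it a codifferential $\delta$ and a Hodge Laplacian $\Delta_\phi=d\delta+\delta d$. We are interested in the Poisson equation
\begin{equation}\label{Poisson}
\Delta_\phi\phi=\eta,
\end{equation}
in which the 3-form $\eta$ is prescribed. Buttsworth and Pulemotov~\cite{BP25} solved it near a point when $\eta$ is closed and positive or negative, and Hudecek~\cite{H25} studied it on homogeneous spheres. In~\cite{BHP26}, the three of them considered~\eqref{Poisson} near a hypersurface and established Theorems~A and~B below. Our aim is to prove these theorems more simply.

We first fix notation. Let $i:\Sigma\hookrightarrow M$ be a compact orientable embedded hypersurface without boundary. Given a background metric $g_0$ on $M$ and a unit normal field $\mathbf n$ along $\Sigma$, write
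\[
\varphi_\perp=i^*(\iota_{\mathbf n}\varphi),\qquad \varphi_\parallel=i^*\varphi
\]
for the normal and tangential parts of a form $\varphi$. The operators $\dS$, $\cS$ and $\Delta^\Sigma$, the pointwise product $\ip{\cdot}{\cdot}$ and the product $\Ip{\cdot}{\cdot}$ on $\Sigma$ refer to $i^*g_0$. Along $\Sigma$, we have $\ip{\varphi}{\chi}=\ip{\varphi_\perp}{\chi_\perp}+\ip{\varphi_\parallel}{\chi_\parallel}$.

\begin{theorem_A}
Let $\phi$ be a $G_2$-structure on $M$, and let $g_0$ be its metric. Then
\begin{equation}\label{Gauss}
\begin{split}
\int_\Sigma\ip{\Delta_\phi\phi}{\phi}
&=\int_\Sigma\ip{\Delta^\Sigma\phi_\parallel}{\phi_\parallel}
-\int_\Sigma\ip{\Delta^\Sigma\phi_\perp}{\phi_\perp}
+2\int_\Sigma\ip{(\Delta_\phi\phi)_\perp}{\phi_\perp}\\
&\quad+\Nm{(d\phi)_\perp+\dS\phi_\perp}-\Nm{(\delta\phi)_\parallel-\cS\phi_\parallel}.
\end{split}
\end{equation}
\end{theorem_A}

Now take a $G_2$-structure $\psi$ on $M$, a 3-form $\psi^+$ on $\Sigma$ and a 2-form $\psi^-$ on $\Sigma$. Let $g_0$ be the metric of $\psi$. The Cauchy conditions for~\eqref{Poisson} are
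\begin{equation}\label{Cauchy}
\phi|_\Sigma=\psi|_\Sigma,\qquad (d\phi)_\perp=\psi^+,\qquad (\delta\phi)_\parallel=\psi^-.
\end{equation}
The first of them means that $\phi$ and $\psi$ agree as 3-forms on $T_pM$ for all $p\in\Sigma$. In the last one, $\delta$ is the codifferential of the metric of $\phi$, as it is in the proofs in~\cite{BHP26}; see Remark~\ref{rem_delta}.

\begin{theorem_B}
If problem~\eqref{Poisson},~\eqref{Cauchy} is solvable near $\Sigma$, then
\begin{align}
\ip{\psi^+}{\psi_\parallel}&=-\ip{\psi^-}{\psi_\perp},\label{cond1}\\
\int_\Sigma\ip{\eta}{\psi}-2\int_\Sigma\ip{\eta_\perp}{\psi_\perp}
&=\Nm{\dS\psi_\parallel}+\Nm{\cS\psi_\parallel}-\Nm{\dS\psi_\perp}-\Nm{\cS\psi_\perp}\notag\\
&\quad+\Nm{\psi^++\dS\psi_\perp}-\Nm{\psi^--\cS\psi_\parallel}.\label{cond2}
\end{align}
Conversely, suppose that a compact connected simple Lie group $G$ acts on $M$ with cohomogeneity one, that $\Sigma$ is a principal orbit, and that $\eta$, $\psi$, $\psi^+$ and $\psi^-$ are $G$-invariant. If~\eqref{cond1} and~\eqref{cond2} hold and
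\begin{equation}\label{nondeg}
\ip{\eta_\perp}{\psi_\perp}\ne0,
\end{equation}
then there is a neighbourhood of $\Sigma$ on which problem~\eqref{Poisson},~\eqref{Cauchy} has exactly one $G$-invariant solution.
\end{theorem_B}

The proof of the converse in~\cite{BHP26}, the only earlier one known to us, goes through the Cleyton--Swann list of principal orbits~\cite{CS02}. It determines the invariant forms on these orbits, computes $\Delta_\phi\phi$ in components, and modifies the resulting degenerate systems by DeTurck's trick. The modified systems have one initial condition too many, which is verified by a long calculation. Uniqueness requires further auxiliary equations.

We avoid these steps by letting the unknown move on the manifold $\mathcal S$ of invariant $SU(3)$-structures on $\Sigma$, with arc length as the parameter. This manifold has codimension one in the space $V$ of pairs consisting of an invariant 2-form and an invariant 3-form. The accelerations of a curve in $\mathcal S$ therefore contribute only a hyperplane of $V$ to the Laplacian. The change of parameter supplies one more direction, and~\eqref{nondeg} says precisely that this direction is transverse to the hyperplane. As a result, \eqref{Poisson} is a regular ODE. Condition~\eqref{cond1} makes the initial velocity tangent to $\mathcal S$, and~\eqref{cond2} makes the change of parameter have derivative~1 on $\Sigma$. Simplicity of $G$ serves only to exclude invariant 1-forms on $\Sigma$.

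Several ingredients are borrowed. The idea of deriving Theorem~A by differentiating an identity of Bryant~\cite[p.~553]{BR87} in the normal direction comes from~\cite{BHP26}. We shorten that derivation by using normal coordinates and integrating first, and we prove the identity directly. Describing a $G_2$-structure by a curve of $SU(3)$-structures is standard; see Hitchin~\cite{Hi01} and~\cite{CS02}. Pulling back the right-hand side by an unknown diffeomorphism is DeTurck's idea~\cite[Chapter~5]{B87}, used in other gauges in~\cite{P13,BHP26}. For the prescribed Ricci curvature equation, Pulemotov~\cite{P13} observed that the Gauss equation fixes the length of the normal vector, much as the Hamiltonian constraint of general relativity can be solved for the lapse~\cite{BSW62}. The continuation argument in Section~\ref{subsec_uniq} also follows~\cite{P13}.

Theorem~A and the necessity of~\eqref{cond1}--\eqref{cond2} are proved in Section~\ref{sec_Gauss}, and the converse in Section~\ref{sec_Poisson}. Section~\ref{sec_closed} recovers the version of Theorem~B for closed $G_2$-structures. No result of~\cite{BHP26} is used.

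\section{Integral Gauss formula}\label{sec_Gauss}

We rely on the following standard facts; see~\cite{BR87} and~\cite[Section~2]{CS02}. The 3-forms of $G_2$ type on a 7-dimensional vector space make up an open cone. The metric $g_\phi$ depends smoothly and equivariantly on $\phi$, and $g_{\lambda\phi}=\lambda^{2/3}g_\phi$ for $\lambda>0$. The group $G_2$ is transitive on the unit sphere with stabiliser $SU(3)$.

\subsection{Operators in normal coordinates}

The normal exponential map of $g_\phi$ identifies a neighbourhood of $\Sigma$ with $I\times\Sigma$, where $I$ is an interval around~$0$, in such a way that
\[
g_\phi=dt^2+g_t,\qquad \phi=dt\wedge\omega+\rho,\qquad \partial_t|_{t=0}=\mathbf n.
\]
Here, $\omega$ and $\rho$ are $t$-dependent forms on $\Sigma$. By the transitivity just mentioned, there are local $g_t$-orthonormal coframes $e^1,\ldots,e^6$, smooth in $t$, with
\begin{equation}\label{normal_form}
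\omega=e^{12}+e^{34}+e^{56},\qquad \rho=e^{135}-e^{146}-e^{236}-e^{245}.
\end{equation}
Orient $\Sigma$ by $\omega^3$, and let $\star$ be the Hodge star of $g_t$, so that $\star\omega=\frac12\omega^2$. From now on, $\cS$, the scalar products and the subscripts $\perp$ and $\parallel$ refer to the slice $\{t\}\times\Sigma$. A dot stands for $\partial_t$.

Define $Db=\star^{-1}\partial_t(\star b)$ for a $t$-dependent form $b$ on $\Sigma$. Differentiating $\int_\Sigma a\wedge\star b$, we find
\begin{equation}\label{Leibniz}
\frac d{dt}\Ip ab=\Ip{\dot a}b+\Ip a{Db}.
\end{equation}
Thus, $-D$ is the formal adjoint of $\partial_t$. For $t$-dependent forms $a$ and $b$ on $\Sigma$,
\begin{equation}\label{d_delta}
d(dt\wedge a+b)=dt\wedge(\dot b-\dS a)+\dS b,\qquad
\delta(dt\wedge a+b)=-dt\wedge\cS a+\cS b-Da.
\end{equation}
The first formula is immediate, and the second follows from it by taking formal adjoints. In particular,
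\begin{equation}\label{PQ}
P:=(d\phi)_\perp=\dot\rho-\dS\omega,\qquad Q:=(\delta\phi)_\parallel=\cS\rho-D\omega.
\end{equation}
Applying~\eqref{d_delta} to $d\phi=dt\wedge P+\dS\rho$ and $\delta\phi=-dt\wedge\cS\omega+Q$, we obtain
\begin{equation}\label{Laplacian}
(\Delta_\phi\phi)_\perp=\dot Q+\dS\cS\omega-\cS P,\qquad
(\Delta_\phi\phi)_\parallel=-DP+\cS\dS\rho+\dS Q.
\end{equation}

\subsection{A first-order identity and its derivative}

The next lemma contains all that we need from the normal form~\eqref{normal_form}. Its last formula is the normal component of Bryant's identity.

\begin{lemma}\label{lem_first}
At every point of $I\times\Sigma$,
\begin{equation}\label{two_identities}
\ip{D\omega}{\omega}=\ip{\dot\rho}{\rho},\qquad \ip{\cS\rho}{\omega}=\ip{\dS\omega}{\rho}.
\end{equation}
Consequently, $\ip P\rho+\ip Q\omega=0$.
\end{lemma}

\begin{proof}
Write $\dot e^j=\sum_kc_{jk}e^k$. Differentiating a monomial in the $e^j$ changes at most one of its indices. In $\rho$, and also in $\star\omega=e^{1234}+e^{1256}+e^{3456}$, any two monomials differ in two indices, and every index occurs in exactly two monomials. Hence
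\[
\ip{\dot\rho}{\rho}=2\sum_jc_{jj}=\ip{\partial_t(\star\omega)}{\star\omega}=\ip{D\omega}{\omega}.
\]
Next, each monomial of $\star\rho$ has one index from each of the pairs $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$. Therefore, $\omega\wedge\star\rho=0$ and
\[
0=\dS(\omega\wedge\star\rho)=\big(\ip{\dS\omega}{\rho}-\ip{\omega}{\cS\rho}\big)\vol_{g_t}.
\]
The last assertion follows from~\eqref{two_identities} and~\eqref{PQ}.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By Lemma~\ref{lem_first}, $\Ip\rho P+\Ip Q\omega=0$ for all $t$. According to~\eqref{Leibniz}, the derivative of this expression is the sum of the following four terms, which we evaluate with~\eqref{PQ} and~\eqref{Laplacian}:
\begin{align*}
\Ip{\dot\rho}P&=\Nm P+\Ip P{\dS\omega},\\
\Ip\rho{DP}&=-\Ip{(\Delta_\phi\phi)_\parallel}\rho+\Nm{\dS\rho}+\Ip Q{\cS\rho},\\
\Ip{\dot Q}\omega&=\Ip{(\Delta_\phi\phi)_\perp}\omega-\Nm{\cS\omega}+\Ip P{\dS\omega},\\
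\Ip Q{D\omega}&=-\Nm Q+\Ip Q{\cS\rho}.
\end{align*}
Setting the sum equal to zero and completing the squares gives
\begin{equation}\label{Gauss2}
\begin{split}
\Ip{(\Delta_\phi\phi)_\parallel}\rho-\Ip{(\Delta_\phi\phi)_\perp}\omega
&=\Nm{\dS\rho}+\Nm{\cS\rho}-\Nm{\dS\omega}-\Nm{\cS\omega}\\
&\quad+\Nm{P+\dS\omega}-\Nm{Q-\cS\rho}.
\end{split}
\end{equation}
At $t=0$, this is~\eqref{Gauss}.
\end{proof}

If $\phi$ solves~\eqref{Poisson},~\eqref{Cauchy}, then Lemma~\ref{lem_first} and~\eqref{Gauss2} at $t=0$ are exactly~\eqref{cond1} and~\eqref{cond2}. This proves the first assertion of Theorem~B.

\begin{remark}\label{rem_delta}
The codifferential in~\eqref{Cauchy} cannot be replaced by that of $g_0$. For instance, let $\phi$ be the standard flat $G_2$-structure on $\mathbb R\times\mathbb T^6$, let $\Sigma=\{t=0\}$, and put $\psi=e^{3t}\phi$. Then $d\phi=0$, while the $g_0$-codifferential of $\phi$ has tangential part $-\psi_\perp$ on $\Sigma$. With that reading, \eqref{cond1} would fail.
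\end{remark}

\section{Poisson equation}\label{sec_Poisson}

In this section, we assume the hypotheses of the converse in Theorem~B. Being connected, $G$ preserves~$\mathbf n$. The normal exponential map of $g_0$ thus identifies a neighbourhood of $\Sigma$ with the product of an interval and $\Sigma$, where $G$ acts on the second factor only. We denote the coordinate on the interval by~$r$.

\subsection{Invariant $SU(3)$-structures on the orbit}

Let $V^k$ be the finite-dimensional space of $G$-invariant $k$-forms on $\Sigma$. The following fact can be read off from~\cite{CS02}, but a dimension count is enough.

\begin{lemma}\label{lem_V1}
The space $V^1$ is zero.
\end{lemma}

\begin{proof}
Write $\Sigma=G/K$. The isotropy representation preserves $\psi_\perp$ and $\psi_\parallel$, so it maps $K$ into $SU(3)$. Its kernel consists of isometries that fix a point of $\Sigma$ to first order, and these act trivially on $\Sigma$. Since $G$ is simple, the kernel is finite. Hence $6\le\dim G\le14$. The compact simple Lie algebras in this range are $\mathfrak{su}(3)$, $\mathfrak{sp}(2)$ and $\mathfrak g_2$. They have rank~2 and dimensions 8, 10 and~14, so $\dim K$ is positive and even. The rank of a compact Lie group has the same parity as its dimension. Therefore, $K$ has rank~2 and contains a maximal torus of $G$. This torus fixes no nonzero element of $(\mathfrak g/\mathfrak k)^*$.
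\end{proof}

By Lemma~\ref{lem_V1}, the factors of $I\times\Sigma$ are orthogonal in every $G$-invariant metric, because the mixed term is an invariant 1-form on each orbit.

Put $V=V^2\oplus V^3$ and $m=\dim V$. The pairs $x=(\omega,\rho)\in V$ for which $dt\wedge\omega+\rho$ is a $G_2$-structure on $\mathbb R\times\Sigma$ form an open cone. The metric of such a structure is $N(x)\,dt^2+g_x$, where $N$ is smooth, positive and homogeneous of degree $2/3$. By Euler's identity, 1 is a regular value of $N$. Thus,
\[
\mathcal S=N^{-1}(1)
\]
is a smooth hypersurface in $V$. It consists of the invariant $SU(3)$-structures and contains $x_0=(\psi_\perp,\psi_\parallel)$. Every curve $x(t)=(\omega(t),\rho(t))$ in $\mathcal S$ defines a $G_2$-structure
\[
\phi_x=dt\wedge\omega(t)+\rho(t)
\]
with metric $dt^2+g_{x(t)}$, and Section~\ref{sec_Gauss} applies to it.

For $x=(\omega,\rho)\in\mathcal S$, define a linear map $L_x:V\to V$ and a hyperplane $H_x\subset V$ by
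\[
L_x(a,b)=\big({\star}(\omega\wedge a),b\big),\qquad
H_x=\{(a,b)\in V:\ip a\omega=\ip b\rho\}.
\]
Here, $\star$ and $\ip{\cdot}{\cdot}$ come from $g_x$, and the scalar products are constants by invariance. Since $\star\omega=\frac12\omega^2$, along any curve in $\mathcal S$ we have
\begin{equation}\label{velocity}
L_x\dot x=(D\omega,\dot\rho)=(\cS\rho-Q,\;P+\dS\omega).
\end{equation}

\begin{lemma}\label{lem_L}
The map $L_x$ restricts to an isomorphism from $T_x\mathcal S$ onto $H_x$.
\end{lemma}

\begin{proof}
In dimension six, the wedge product with a nondegenerate 2-form is injective on 2-forms. Hence $L_x$ is injective. It maps $T_x\mathcal S$ into $H_x$ by~\eqref{velocity} and the first identity in~\eqref{two_identities}. Both spaces have dimension $m-1$.
\end{proof}

\subsection{Reduction to an ODE}

Write $\eta=dr\wedge\eta_\perp(r)+\eta_\parallel(r)$, so that $(\eta_\perp(r),\eta_\parallel(r))$ is a curve in $V$. Given a function $f$ with $f(0)=0$, put $F(t,p)=(f(t),p)$. We look for a curve $x$ in $\mathcal S$ and a function $f$ such that
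\begin{equation}\label{pulled_back}
\Delta_{\phi_x}\phi_x=F^*\eta=\dot f\,dt\wedge\eta_\perp(f)+\eta_\parallel(f),
\end{equation}
with the initial conditions
\begin{equation}\label{initial}
f(0)=0,\qquad x(0)=x_0,\qquad P(0)=\psi^+,\qquad Q(0)=\psi^-.
\end{equation}
At this stage, $F$ is not required to be a diffeomorphism.

\begin{lemma}\label{lem_ODE}
Under assumptions~\eqref{cond1} and~\eqref{nondeg}, problem~\eqref{pulled_back}--\eqref{initial} has a smooth solution $(x,f)$ near $t=0$, and any two solutions agree near $t=0$.
\end{lemma}

\begin{proof}
Let $X$ be a local parametrisation of $\mathcal S$ by $u\in\mathbb R^{m-1}$ with $X(0)=x_0$. By Lemma~\ref{lem_L}, $A_u=L_{X(u)}\circ dX_u$ is an isomorphism from $\mathbb R^{m-1}$ onto $H_{X(u)}$.

The operators $\dS$, $\cS$ and $\star$ act on the finite-dimensional space of invariant forms and depend smoothly on $u$. Along a curve $x=X(u(t))$, formula~\eqref{velocity} reads
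\[
(-Q,P)=A_u\dot u-(\cS\rho,\dS\omega).
\]
Moreover, $DP-\dot P=\star^{-1}(\partial_t\star)P$ is a smooth function of $u$ and $\dot u$. It follows from~\eqref{Laplacian} that
\[
\big((\Delta_{\phi_x}\phi_x)_\perp,(\Delta_{\phi_x}\phi_x)_\parallel\big)=-A_u\ddot u+R(u,\dot u)
\]
for a smooth $V$-valued function $R$. Thus, \eqref{pulled_back} is equivalent to
\begin{equation}\label{ODE}
A_u\ddot u+\dot f\,\big(\eta_\perp(f),0\big)=R(u,\dot u)-\big(0,\eta_\parallel(f)\big).
\end{equation}
Condition~\eqref{nondeg} says that $(\eta_\perp(0),0)\notin H_{x_0}$. For $(u,f)$ near $(0,0)$, the left-hand side of~\eqref{ODE} is therefore an invertible linear function of $(\ddot u,\dot f)\in\mathbb R^{m-1}\times\mathbb R$, and~\eqref{ODE} takes the form $(\ddot u,\dot f)=\Theta(u,\dot u,f)$ with $\Theta$ smooth.

By~\eqref{velocity}, conditions~\eqref{initial} amount to
\[
f(0)=0,\qquad u(0)=0,\qquad A_0\dot u(0)=(\cS\psi_\parallel-\psi^-,\;\psi^++\dS\psi_\perp).
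\]
The last vector lies in $H_{x_0}$ by~\eqref{cond1} and the second identity in~\eqref{two_identities}. Hence it determines a unique $\dot u(0)$, and the Picard--Lindel\"of theorem completes the proof.
\end{proof}

\subsection{Existence}

Let $(x,f)$ be given by Lemma~\ref{lem_ODE}. Apply~\eqref{Gauss2} to the $G_2$-structure $\phi_x$ at $t=0$. By~\eqref{initial}, its right-hand side is the right-hand side of~\eqref{cond2}. Comparing the left-hand sides and using~\eqref{pulled_back}, we obtain
\[
\Ip{\eta_\parallel(0)}{\psi_\parallel}-\dot f(0)\Ip{\eta_\perp(0)}{\psi_\perp}
=\Ip{\eta_\parallel(0)}{\psi_\parallel}-\Ip{\eta_\perp(0)}{\psi_\perp}.
\]
The function $\ip{\eta_\perp(0)}{\psi_\perp}$ is a nonzero constant, so $\dot f(0)=1$.

Consequently, $F$ is an equivariant diffeomorphism between neighbourhoods of $\Sigma$ which fixes $\Sigma$ pointwise and whose differential is the identity along $\Sigma$. The $G_2$-structure $\phi=(F^{-1})^*\phi_x$ is $G$-invariant. Since $\phi\mapsto d\phi$, $\phi\mapsto\delta\phi$ and $\phi\mapsto\Delta_\phi\phi$ commute with diffeomorphisms, \eqref{pulled_back} and~\eqref{initial} show that $\phi$ satisfies~\eqref{Poisson} and~\eqref{Cauchy}.

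\subsection{Uniqueness}\label{subsec_uniq}

Let $\tilde\phi$ be any invariant solution of~\eqref{Poisson},~\eqref{Cauchy}. Its metric has the form $h(r)^2dr^2+\tilde g_r$ with $h>0$ and $h(0)=1$. Let $\tilde f$ be the inverse of $r\mapsto\int_0^rh$, and put $\tilde F(t,p)=(\tilde f(t),p)$. The field $\partial_t$ has unit length for $\tilde F^*\tilde\phi$, which means that $\tilde F^*\tilde\phi=\phi_{\tilde x}$ for a curve $\tilde x$ in $\mathcal S$. The pair $(\tilde x,\tilde f)$ solves~\eqref{pulled_back}--\eqref{initial}. By Lemma~\ref{lem_ODE}, it coincides with $(x,f)$ near $t=0$. Hence $\tilde\phi=\phi$ near $\Sigma$.

It remains to make the neighbourhood independent of $\tilde\phi$. Choose $U=(-\epsilon,\epsilon)\times\Sigma$ so small that $\phi$ is defined on $U$ and the $g_\phi$-product of $\iota_{\partial_r}\eta$ and $\iota_{\partial_r}\phi$ has no zeros there. Suppose that $\tilde\phi$ is an invariant solution on $U$. The set of those $r$ for which $\phi$ and $\tilde\phi$ have the same 1-jet along $\{r\}\times\Sigma$ is closed and contains~$0$. It is also open, since the preceding paragraph applies at any such orbit with the Cauchy data of $\phi$. Thus, $\tilde\phi=\phi$ on $U$, and Theorem~B is proved.\qed

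\begin{remark}
Only Lemma~\ref{lem_V1} used the simplicity of $G$. Theorem~B is therefore true for every compact connected $G$ such that $\Sigma$ carries no nonzero invariant 1-form. This covers the further orbit type $S^3\times S^3=SU(2)^3/SU(2)$ from~\cite{CS02}, whose isotropy representation is the sum of two copies of the adjoint representation.
\end{remark}

\section{Closed $G_2$-structures}\label{sec_closed}

The analogue of Theorem~B for closed $G_2$-structures, \cite[Theorem~4.1]{BHP26}, also follows without distinguishing orbit types.

\begin{theorem}
Suppose that $\psi$ and $\eta$ are closed and $\psi^+=0$. If problem~\eqref{Poisson},~\eqref{Cauchy} has a closed solution near $\Sigma$, then~\eqref{cond1} and~\eqref{cond2} hold and $\eta_\parallel=\dS\psi^-$ on $\Sigma$. Conversely, if $\eta_\parallel=\dS\psi^-$ on $\Sigma$ and the hypotheses of the converse in Theorem~B are satisfied, then the unique invariant solution is closed.
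\end{theorem}

\begin{proof}
A closed solution satisfies $\eta=d\delta\phi$, so $\eta_\parallel=\dS\psi^-$. The other two conditions come from Theorem~B.

For the converse, write the solution in normal coordinates as in Section~\ref{sec_Gauss}, and put $Z=\dS\rho$ and $W=\cS Z-DP$. Then
\[
d\phi=dt\wedge P+Z,\qquad \eta-d\delta\phi=\delta d\phi=-dt\wedge\cS P+W.
\]
Both forms are closed. Together with~\eqref{d_delta} and the definition of $W$, this yields
\[
\dot Z=\dS P,\qquad \dot W=-\dS\cS P,\qquad DP=\cS Z-W.
\]
With $g_t$ regarded as known, these equations are a homogeneous linear ODE for $(Z,W,P)\in V^4\oplus V^3\oplus V^3$. At $t=0$, we have $Z=\dS\psi_\parallel=0$, $W=\eta_\parallel-\dS\psi^-=0$ and $P=\psi^+=0$. Hence $Z$ and $P$ vanish identically, and $d\phi=0$.
\end{proof}

\end{document}
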